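\documentclass[12pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main-restated}{Theorem \ref{main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the Hoffman bound \\ for a simplicial complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{Go} K. Golubev bounded the independence and chromatic numbers of a pure simplicial complex by means of its minimal degrees and the largest eigenvalues of its upper Laplacians. We give a short self-contained proof of this theorem. It evaluates the boundary map on one sum of faces, involves no case distinction, and uses no earlier eigenvalue estimate. The same computation gives a stronger bound, which is attained by the projective Steiner triple systems.
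\end{abstract}

\section{Introduction}

Every color class of a properly colored graph $G$ on $n$ vertices is an independent set. Thus an upper bound on the independence number $\alpha(G)$ gives a lower bound on the chromatic number, $\chi(G)\geq n/\alpha(G)$. The classical spectral estimate of this kind goes back to A.J. Hoffman, \cite{Ho}. For the following Laplacian form of it, see C. Godsil and M. Newman, \cite[Corollary 3.6]{GN}. We include a proof as an illustration of our method; it is not needed later.

\begin{theorem}\label{graph}
Suppose that a graph $G$ on $n$ vertices has minimal degree $k\geq 1$ and largest Laplacian eigenvalue $\mu$. Then $\alpha(G)\leq (1-k/\mu)\,n$.
\end{theorem}

\begin{proof}
Take an independent set $A$ of size $a=\alpha(G)$ and orient $G$ so that no edge enters $A$. The Laplacian is $DD^{T}$, where $D$ is the signed incidence matrix. Select $k$ edges at each vertex of $A$, and let $g$ be the indicator vector of these $ak$ edges. The entries of $Dg$ equal $-k$ on $A$ and add up to $ak$ outside $A$. By the Cauchy--Schwarz inequality,
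$$
\mu\cdot ak\geq\|Dg\|^2\geq ak^2+\frac{(ak)^2}{n-a}=ak\cdot\frac{kn}{n-a}.\qedhere
$$
\end{proof}

In a pure $d$-dimensional simplicial complex, a set of vertices is called independent if it contains no $d$-face, and the role of the graph Laplacian is played by the operators of B. Eckmann, \cite{Ec}. All definitions are collected in Section~\ref{notation}. The subject of this paper is the following extension of Theorem~\ref{graph}.

\begin{theorem}\label{main}(K. Golubev, \cite[Theorem 1.2]{Go})
Let $d\geq 1$, and let $X$ be a pure $d$-dimensional complex with $n$ vertices. For $0\leq j\leq d-1$, write $k_j$ for the least degree of a $j$-face and $\mu_j$ for the largest eigenvalue of the upper Laplacian $\Delta_j^+$. Put
$$
P=\frac{(k_0+1)(k_1+2)\cdots(k_{d-2}+d-1)\,k_{d-1}}{\mu_0\mu_1\cdots\mu_{d-1}}.
$$
Then $\alpha(X)\leq (1-P)\,n$ and $\chi(X)\geq 1/(1-P)$.
\end{theorem}

For $d=1$ the numerator of $P$ is just $k_0$.

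The proof in \cite{Go} fixes an independent set and descends through the dimensions of the faces inside it. Each step has two cases. A face that can be enlarged within the set is treated by a signed test function with three kinds of nonzero values. A face that cannot be enlarged is treated by an eigenvalue bound of D. Horak and J. Jost, \cite[Theorem 3.4]{HJ}. A separate count of edges, with a second test function, finishes the argument.

We know of no other proof of the theorem in full generality. C. Bachoc, A. Gundert and A. Passuello, \cite{BGP}, recovered the case of a complete $(d-1)$-skeleton from their theta number, and showed that in general the two bounds are incomparable. Y. Filmus, K. Golubev and N. Lifshitz, \cite{FGL}, proved a different product bound, in terms of the normalized adjacency operators of links, by induction on the dimension. X. Luo and D. Zhang, \cite{LZ}, adapted the descent of \cite{Go} to the signless $1$-Laplacian.

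Our proof keeps the descent and the family of faces examined in \cite{Go}, and, like \cite{FGL}, it works in links. Two changes make it short. First, we choose a smallest vertex cover of a link afresh at every step, instead of following one independent set. The second case above then never occurs, so the Horak--Jost bound is not needed. Second, we apply the boundary map to a plain sum of faces, so there are no weights to choose. For the edges of a bipartite graph this is a standard test vector, and the extra summand $j$ that it produces in dimension $j$ is the familiar shift of Laplacian eigenvalues under coning, see \cite{DR}. The final count of edges becomes the instance of the same step at the empty face.

Section~\ref{proof} contains the proof of Theorem~\ref{main}, followed by a sharper form of it. In Section~\ref{complete}, we specialize the sharper form to complexes with a complete $(d-1)$-skeleton.

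\section{Notations and definitions}\label{notation}

Throughout, $X$ is a \textit{pure $d$-dimensional complex} on a set $V$ of $n$ vertices, with $d\geq1$. This means that $X$ consists of all subsets of the members of some nonempty family of $(d+1)$-element sets whose union is $V$. A member of $X$ with $j+1$ elements is a \textit{$j$-face}. The empty set is the only $(-1)$-face. For $\sigma\in X$, let
$$
N(\sigma)=\{v\in V\setminus\sigma \mid \sigma\cup\{v\}\in X\}.
$$
The \textit{degree} of $\sigma$ is $|N(\sigma)|$, and $k_j$ is the least degree of a $j$-face. In particular, $k_{-1}=n$.

\paragraph{Chromatic and independence numbers}
We write $\alpha(X)$ for the largest size of a set of vertices containing no $d$-face, and $\chi(X)$ for the least number of such sets needed to partition $V$. Hence $\chi(X)\geq n/\alpha(X)$.

By a \textit{cover} of a face $\sigma$ we mean a subset of $N(\sigma)$ that meets every $d$-face containing $\sigma$, that is, a vertex cover of the link of $\sigma$. For $0\leq j\leq d$, let
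$$
t_j=\text{the least size of a cover of a face with $j$ vertices}.
$$
For such a face, $N(\sigma)$ is a cover and, by purity, the empty set is not. So $t_j$ is a positive integer. The covers of the empty face are the complements of the independent sets, and the only cover of a $(d-1)$-face $\sigma$ is $N(\sigma)$. Therefore
\begin{equation}\label{ends}
t_0=n-\alpha(X),\qquad t_d=k_{d-1}.
\end{equation}

\paragraph{Laplacian operators}
Let $C^j$ be the real vector space spanned by the ordered $j$-faces $[x_0,\dots,x_j]$, where interchanging two vertices changes the sign. One ordering of each $j$-face gives a basis, which is declared orthonormal. The \textit{boundary map} $\partial_j:C^{j+1}\to C^j$ is given by
$$
\partial_j[x_0,\dots,x_{j+1}]=\sum_{i=0}^{j+1}(-1)^i[x_0,\dots,\widehat{x_i},\dots,x_{j+1}],
$$
and the \textit{upper Laplacian} is $\Delta_j^+=\partial_j\partial_j^*$. Identifying $C^j$ with the antisymmetric functions on ordered $j$-faces gives exactly the operators of \cite{Go}. A linear map and its adjoint have the same norm, so the largest eigenvalue $\mu_j$ of $\Delta_j^+$ satisfies
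\begin{equation}\label{norm}
\|\partial_j g\|^2\leq\mu_j\|g\|^2\qquad\text{for all } g\in C^{j+1}.
\end{equation}

\section{Proof of the Main Theorem}\label{proof}

We recall the statement.

\begin{main-restated}
Every pure $d$-dimensional complex $X$ with $n$ vertices and $d\geq1$ satisfies $\alpha(X)\leq(1-P)\,n$ and $\chi(X)\geq 1/(1-P)$, where
$$
P=\frac{(k_0+1)\cdots(k_{d-2}+d-1)\,k_{d-1}}{\mu_0\cdots\mu_{d-1}}.
$$
\end{main-restated}

In view of \eqref{ends}, it suffices to compare consecutive numbers $t_j$.

\begin{lemma}\label{step}
For $0\leq j\leq d-1$,
$$
\mu_j\geq (k_{j-1}+j)\,\frac{t_{j+1}}{t_j}.
$$
\end{lemma}

\begin{proof}
Choose a face $\sigma=\{v_1,\dots,v_j\}$ with a cover $B$ of size $b=t_j$. Put $A=N(\sigma)\setminus B$, $a=|A|$ and $t=t_{j+1}$. Every $d$-face containing $\sigma$ has at least two vertices in $N(\sigma)$, so $N(\sigma)$ remains a cover when a vertex is removed. As $B$ is smallest, $a\geq1$.

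Let $u\in A$. Every $d$-face containing $\sigma\cup\{u\}$ meets $B$, so $B\cap N(\sigma\cup\{u\})$ is a cover of $\sigma\cup\{u\}$ and has at least $t$ elements. In particular, $t\leq b$. Join each $u\in A$ to exactly $t$ of these elements. Let $E\subseteq A\times B$ be the resulting set of $at$ pairs, and let $e_w$ be the number of pairs containing $w\in B$. Set
$$
g=\sum_{(u,w)\in E}[u,w,v_1,\dots,v_j]\in C^{j+1},\qquad\text{so that}\quad \|g\|^2=at.
$$
Deleting $u$, $w$ or one of the $v_i$ from each term, we get
\begin{align*}
\partial_j g={}&\sum_{w\in B}e_w\,[w,v_1,\dots,v_j]-\sum_{u\in A}t\,[u,v_1,\dots,v_j]\\
&+\sum_{(u,w)\in E}\ \sum_{i=1}^{j}\pm[u,w,v_1,\dots,\widehat{v_i},\dots,v_j].
\end{align*}
No face occurs twice on the right, so $\|\partial_jg\|^2=\sum_w e_w^2+at^2+jat$. Since $\sum_w e_w=at$, the Cauchy--Schwarz inequality gives $\sum_w e_w^2\geq (at)^2/b$. By \eqref{norm} and $t\leq b$,
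\begin{equation}\label{key}
\mu_j\ \geq\ \frac{at}{b}+t+j\ \geq\ (a+b+j)\,\frac{t}{b}.
\end{equation}
Finally, $a+b=|N(\sigma)|\geq k_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Multiply the $d$ inequalities of Lemma~\ref{step}. The ratios telescope, and by \eqref{ends} and $k_{-1}=n$ we obtain
$$
\mu_0\cdots\mu_{d-1}\ \geq\ n\,(k_0+1)\cdots(k_{d-2}+d-1)\cdot\frac{k_{d-1}}{n-\alpha(X)}.
$$
This says that $n-\alpha(X)\geq Pn$. Then $\chi(X)\geq n/\alpha(X)\geq 1/(1-P)$.
\end{proof}

\begin{remark}
The first inequality in \eqref{key} gives $\mu_j-j\geq k_{j-1}t_{j+1}/t_j>0$, and we also saw that $t_{j+1}\leq t_j$. Thus
\begin{equation}\label{sharper}
\frac{t_j}{t_{j+1}}\geq\max\left\{1,\frac{k_{j-1}}{\mu_j-j}\right\},
\end{equation}
and multiplying these inequalities gives
$$
\alpha(X)\leq n-k_{d-1}\prod_{j=0}^{d-1}\max\left\{1,\frac{k_{j-1}}{\mu_j-j}\right\}.
$$
This is never weaker than Theorem~\ref{main}, because the factor $(k_{j-1}+j)/\mu_j$ used there is a weighted average of the two numbers under the maximum.
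\end{remark}

\section{Complexes with complete $(d-1)$-skeleton}\label{complete}

Suppose now that every $d$-element subset of $V$ is a face of $X$, and write $\mu=\mu_{d-1}$. In this case Theorem~\ref{main} reduces to $\alpha(X)\leq n-k_{d-1}\,n/\mu$, see \cite[Theorem 4.1]{Go}. Inequality \eqref{sharper} improves this as follows.

\begin{theorem}\label{skeleton}
If a pure $d$-dimensional complex $X$ with $n$ vertices has a complete $(d-1)$-skeleton, then
$$
\alpha(X)\leq n-k_{d-1}\cdot\frac{n-d+1}{\mu-d+1}.
$$
\end{theorem}

It is known that $\mu\leq n$, see \cite{DR}. Hence this bound is at least as good as the previous one, and it is strictly better when $d\geq2$ and $\mu<n$.

\begin{proof}
Here $k_{d-2}=n-d+1$, so \eqref{ends} and \eqref{sharper} give
$$
n-\alpha(X)=t_0\geq t_1\geq\dots\geq t_{d-1}\geq k_{d-1}\cdot\frac{n-d+1}{\mu-d+1}.\qedhere
$$
\end{proof}

\begin{remark}
Let $X$ be a Steiner triple system, that is, $d=2$ and every pair of vertices lies in exactly one triangle. Then $k_1=1$. No two triangles share an edge, so $\|\partial_1g\|^2=3\|g\|^2$ for every $g\in C^2$, and $\mu=3$. Theorem~\ref{main} gives $\alpha(X)\leq 2n/3$, whereas Theorem~\ref{skeleton} gives $\alpha(X)\leq (n+1)/2$, the classical bound of N. Sauer and J. Sch\"onheim, \cite{SS}.

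Equality holds for the projective system, whose vertices are the nonzero vectors of $\mathbb{F}_2^m$, $m\geq2$, and whose triangles are the sets $\{x,y,x+y\}$. Indeed, the $2^{m-1}=(n+1)/2$ vectors with first coordinate $1$ form an independent set.
\end{remark}

\begin{thebibliography}{BGP}

\bibitem[BGP]{BGP} C. Bachoc, A. Gundert, A. Passuello, \textit{The theta number of simplicial complexes}, Israel J. Math. 232 (2019), 443--481; arXiv:1704.01836.

\bibitem[DR]{DR} A.M. Duval, V. Reiner, \textit{Shifted simplicial complexes are Laplacian integral}, Trans. Amer. Math. Soc. 354 (2002), 4313--4344.

\bibitem[Ec]{Ec} B. Eckmann, \textit{Harmonische Funktionen und Randwertaufgaben in einem Komplex}, Comment. Math. Helv. 17 (1944), 240--255.

\bibitem[FGL]{FGL} Y. Filmus, K. Golubev, N. Lifshitz, \textit{High dimensional Hoffman bound and applications in extremal combinatorics}, Algebraic Combinatorics 4 (2021), 1005--1026; arXiv:1911.02297.

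\bibitem[GN]{GN} C.D. Godsil, M.W. Newman, \textit{Eigenvalue bounds for independent sets}, J. Combin. Theory Ser. B 98 (2008), 721--734.

\bibitem[Go]{Go} K. Golubev, \textit{On the chromatic number of a simplicial complex}, Combinatorica 37 (2017), 953--964; arXiv:1306.4818.

\bibitem[Ho]{Ho} A.J. Hoffman, \textit{On eigenvalues and colorings of graphs}, in: Graph Theory and its Applications, Academic Press, New York, 1970, 79--91.

\bibitem[HJ]{HJ} D. Horak, J. Jost, \textit{Spectra of combinatorial Laplace operators on simplicial complexes}, Adv. Math. 244 (2013), 303--336; arXiv:1105.2712.

\bibitem[LZ]{LZ} X. Luo, D. Zhang, \textit{Spectrum of signless 1-Laplacian on simplicial complexes}, arXiv:1708.03112.

\bibitem[SS]{SS} N. Sauer, J. Sch\"onheim, \textit{Maximal subsets of a given set having no triple in common with a Steiner triple system on the set}, Canad. Math. Bull. 12 (1969), 777--778.

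\end{thebibliography}

\end{document}
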